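# Identifiability and Estimation of Latent Variable Models with Unknown Nonlinear Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep generative models and nonparametric item response models explain many binary observations through a few continuous latent variables. Neither the latent distribution nor the decoder, which maps latent variables to response probabilities, is known. We determine how much the data reveal about them. We allow arbitrary analytic decoders satisfying an injectivity condition, and arbitrary latent distributions with an exponential moment. If two such models give the same law to $p$ responses, their decoders agree within $Ce^{-cp}$ after a change of latent coordinates, on all but a prescribed fraction of the population. The exponential order is sharp. We also prove a stability theorem and derive from it convergence rates for joint maximum likelihood. When the true latent distribution has a density that is locally bounded below, the minimax error from $n$ subjects is $e^{-\Theta(p)}$ for $p\lesssim\log n$. For larger $p$ it is $n^{-1/2}\exp\{\Theta(\log^2n/p)\}$, up to logarithmic factors. A nonparametric decoder can therefore be learned at rate $n^{-1/2+o(1)}$ exactly when $p/\log n\to\infty$. For bounded latent variables, the latent distribution is identified within $O(1/p)$ in Wasserstein distance.

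## 1 Introduction

Modern latent variable models learn two objects at once: the distribution of the latent variables and the map from those variables to the data. Interpreting the fitted model presumes that the data determine these objects. This is especially doubtful for discrete data, whose law has finitely many degrees of freedom, while both unknowns are infinite-dimensional.

We study a response vector $X\in\{0,1\}^p$ and a latent vector $Z\in\mathbb R^d$ with distribution $G$. Given $Z$, the responses are independent, with

$$
\mathbb P(X_j=1\mid Z=z)=m_j(z),\qquad j=1,\dots,p. \tag{1}
$$

We call $m=(m_1,\dots,m_p)$ the *decoder* and write $\vartheta=(m,G)$. The law of $X$ is

$$
P_\vartheta(x)=\int\prod_{j=1}^p m_j(z)^{x_j}\{1-m_j(z)\}^{1-x_j}\,dG(z).
$$

Three families of models have this form.

1. **Deep generative models.** In a variational autoencoder for binary data, $m$ is a neural network and $G$ is a prior, possibly learned (Kingma and Welling, 2013).
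2. **Nonparametric item response theory.** Here $m_j$ is the response surface of item $j$, whose shape is left unspecified (Douglas, 2001).
3. **Nonlinear factor analysis.** Here $X=m(Z)+{}$noise, with $m$ unknown (Yalcin and Amemiya, 2001).

Cui and Xu (2026a) treated the parametric decoder $m_j(z)=f(\beta_j+\alpha_j^\top z)$ with a known link $f$. They showed that exact identifiability fails for almost every parameter, and that the ambiguity is at most $C\exp\{-c(\log p)^2\}$. Their estimation results assume that an estimator converging to a population solution is available. They list the construction of such estimators, and the treatment of general nonlinear decoders, as open directions. We address both:

> (Q1) *When $m$ and $G$ are both unknown, how accurately does the law of $X$ determine them?*
>
> (Q2) *Does joint estimation recover them, at what rate, and from how many responses?*

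For (Q1), Theorem 1 shows that the ambiguity of an analytic decoder, modulo changes of latent coordinates, is $e^{-\Theta(p)}$. The decoder needs no parametric form, monotonicity or anchor items. The latent distribution needs no density.

For (Q2), Theorem 2 converts closeness of observed laws into closeness of decoders. Theorem 3 applies it to joint maximum likelihood, and Theorem 4 gives a matching lower bound. Together they locate the transition to nearly parametric estimation at $p\asymp\log n$.

The main difficulty is that the decoder is unknown. For a known decoder, one can look for nearly unbiased estimators of functions of $Z$. Here such estimators are valid only under the model used to build them. Our argument uses both competing models at once. One supplies polynomial equations that its response probabilities satisfy almost exactly. The other supplies an estimator of its own violation of those equations. Multiplying the two turns the squared violation into an observable moment.

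### 1.1 Related Work

Douglas (1997, 2001) proved consistency and asymptotic identifiability for nonparametric monotone item response curves with one latent dimension and a fixed latent distribution. He (2024) weakened the regularity conditions. Cui and Xu (2026a) allow several dimensions and an unknown $G$, with a linear predictor and a known link. For linear predictors, Cui and Xu (2026b) analyse marginal likelihood under a Gaussian working prior when $p$ grows polynomially in $n$. To our knowledge, no earlier result gives a sharp identification rate for a nonparametric multidimensional decoder with binary data.

Identifiability results for deep generative models typically begin by removing noise from continuous observations (Khemakhem et al., 2020; Kivva et al., 2022; Zheng et al., 2025). Xi and Bloem-Reddy (2023, Appendix B) argue that their framework is unlikely to give any identifiability for discrete outcomes with an uncountable latent space. Theorem 1 shows that Bernoulli noise can nevertheless be removed up to an exponentially small error.

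On the estimation side, Feng (2023) estimates the conditional means in nonlinear factor models by local principal components. Chakraborty and Dunson (2026) estimate the latent density in linear factor models. The error bounds in both contain terms that are polynomial in $1/p$. Under additive Gaussian noise, Chae et al. (2023) study likelihood estimation of deep generative models, and Genovese et al. (2012) show that manifold estimation in a fixed dimension is logarithmically slow.

Our proofs build on several earlier ideas.

- The selection of well-conditioned reference responses, and the use of products over disjoint reference sets, come from Cui and Xu (2026a).
- Expansions that remove bias to high order appear in Dhaene and Weidner (2023) and Bonhomme et al. (2024). Beyhum et al. (2026) obtain exponentially small bias for average effects when the likelihood is known. Nacu and Peres (2005) simulate analytic functions of the bias of a coin.
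- The likelihood argument follows Wong and Shen (1995), with the moment matching of Ghosal and van der Vaart (2001).
- The lower bound uses the beta-binomial eigenvalues of Diaconis et al. (2008).

### 1.2 Notation

Let $[p]=\{1,\dots,p\}$. For $z\in\mathbb C^d$, write $|z|=\max_\ell|z_\ell|$, and let $Q_R=[-R,R]^d$. For $\mu\in\mathbb C^p$, write $\|\mu\|_\infty=\max_j|\mu_j|$, $\|\mu\|_I=\max_{j\in I}|\mu_j|$ and $\|\mu\|_{\rm av}^2=p^{-1}\sum_j|\mu_j|^2$. The Hellinger distance is given by $H^2(P,P')=\sum_x\{\sqrt{P(x)}-\sqrt{P'(x)}\}^2$. The law of $X_S$ is $P_{\vartheta,S}$.

Positive constants $c,C,p_0$ may change between occurrences. They depend only on $d$ and on the quantities fixed in Section 2, never on $n$, $p$ or the particular model.

## 2 Problem Setup

**Assumption 1.** There are $\rho>0$, $M\ge1$ and a positive function $\kappa(\cdot)$ such that:

(i) each $m_j:\mathbb R^d\to[0,1]$ extends holomorphically to $\{z\in\mathbb C^d:|\operatorname{Im}z|<\rho\}$, where $|m_j|\le M$;

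(ii) for every $R\ge1$, $z\in Q_R$ and $z'\in\mathbb R^d$,

$$
\|m(z)-m(z')\|_{\rm av}\ge\kappa(R)\min\{1,|z-z'|\}.
$$

**Assumption 2.** There are $\nu,L>0$ such that $\mathbb E_G\exp(\nu|Z|)\le L$.

Let $\mathcal M_p$ be the set of all $(m,G)$ satisfying these assumptions with the given constants. Condition (ii) is a quantitative form of injectivity. It constrains only an average over responses, so individual responses may be uninformative or saturate in the tails.

**Example 1 (Neural decoders).** Consider a network of bounded depth and arbitrary width, with a logistic output and weight rows bounded in $\ell_1$. Suppose its activation is holomorphic with bounded derivative on a strip around the real axis, as are tanh, softplus and GELU. Each layer multiplies imaginary parts by a bounded factor, so condition (i) holds. Competing models need not share an architecture.

**Example 2 (Item response surfaces).** Condition (i) holds for logistic and probit items with bounded loadings, with or without guessing and slipping parameters. It also holds for products of boundedly many such items, and for unknown, item-specific, nonmonotone links that are bounded and holomorphic on a strip.

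The law of $X$ is unchanged if $(m,G)$ is replaced by $(m\circ\Phi^{-1},\Phi_\#G)$ for an invertible map $\Phi$. Decoders can therefore be compared only after a change of latent coordinates. Fix $\epsilon\in(0,1/4)$, and fix $R\ge1$ with $Le^{-\nu R}\le\epsilon/8$. For two models $\vartheta=(m,G)$ and $\tilde\vartheta=(\tilde m,\tilde G)$, let

$$
\Delta(z)=\min_{\tilde z\in Q_{R+1}}\|m(z)-\tilde m(\tilde z)\|_\infty ,
$$

and let $\Phi(z)$ be a measurable minimizer.

**Definition 1.** The discrepancy and the identification ambiguity are

$$
D(\vartheta,\tilde\vartheta)=\min\{t\ge0:G(\Delta>t)\le\epsilon\},
$$

$$
\omega_p=\sup\{D(\vartheta,\tilde\vartheta):\vartheta,\tilde\vartheta\in\mathcal M_p,\ P_\vartheta=P_{\tilde\vartheta}\}.
$$

Thus $D\le t$ means that $|m_j(Z)-\tilde m_j(\Phi(Z))|\le t$ for all $j$ simultaneously, with probability at least $1-\epsilon$. The map $\Phi$ is a change of coordinates up to the same error. Indeed, for $z,z'\in Q_R$, Assumption 1 gives

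$$
c|z-z'|-C\{\Delta(z)+\Delta(z')\}\le|\Phi(z)-\Phi(z')|\le C\{|z-z'|+\Delta(z)+\Delta(z')\}.
$$

The sharpest estimation rates need one more condition, on the true latent distribution only. Fix $\tau>0$.

**Definition 2.** The distribution $G$ is *regular* if, for all $z$ in a set of $G$-probability at least $1-\epsilon/2$, it dominates $\tau$ times Lebesgue measure on $z+Q_\tau$.

Every distribution with a continuous density is regular for some $\tau$.

Lower bounds require a class that is not too small. We call $\mathcal M_p$ *rich* if $\rho\le\pi/2$, $\nu<1/2$, $L$ is large enough, and $\kappa(\cdot)$ and $\tau$ are small enough to admit the logistic models of Appendix B.3 as regular members. These requirements do not depend on $p$.

## 3 Main Results

### 3.1 Asymptotic Identifiability

**Theorem 1 (Sharp identification rate).** Under Assumptions 1 and 2,

$$
\omega_p\le Ce^{-cp}.
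$$

If the class is rich and $p\ge p_0$, then also $\omega_p\ge 3^{-p}/8$.

The upper bound is the exact-equivalence case of a stability theorem. For $k\in[p]$, let

$$
H_k=\max_{|S|=k}H(P_{\vartheta,S},P_{\tilde\vartheta,S}).
$$

**Theorem 2 (Stability).** There are $c,C>0$ with the following property. Let $\vartheta,\tilde\vartheta\in\mathcal M_p$, $k\in[p]$ and $\max\{H_k,e^{-ck}\}\le h\le1$.

(a) If $k=p$, then $D(\vartheta,\tilde\vartheta)\le Cp^Ch^{1/10}$.

(b) If $G$ is regular, then for every $k$,

$$
D(\vartheta,\tilde\vartheta)\le Ck^C\,h\,\exp\Big\{\frac{C\log^2(1/h)}{k}\Big\}.
$$

The bound in (b) does not depend on $p$. It places no further condition on $\tilde G$, which may be discrete, as nonparametric maximum likelihood estimates usually are.

**Remark 1 (Method of proof).** We work near a point where the two decoders are roughly equal. From $\tilde m$ we construct a multilinear polynomial $\Pi_j$ in responses other than $j$, such that $\Pi_j(\tilde m(\tilde z))=\tilde m_j(\tilde z)+O(e^{-ck})$. The construction divides repeatedly by the means of independent groups of responses. Each division costs only a constant factor, so the order of the expansion can be proportional to $k$.

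Under the other model, $X_j-\Pi_j(X)$ has conditional mean $r_j(z)=m_j(z)-\Pi_j(m(z))$. This function is analytic, so a further set of responses yields a nearly unbiased estimator $\hat r$ of $r_j(Z)$ under $\vartheta$. After localization,

$$
\mathbb E_{\tilde\vartheta}[\hat r\,\{X_j-\Pi_j(X)\}]\approx0,\qquad \mathbb E_{\vartheta}[\hat r\,\{X_j-\Pi_j(X)\}]\approx\int r_j^2\,dG .
$$

Close laws therefore force small residuals. A finite-dimensional contraction then shows that $m(z)$ lies near the image of $\tilde m$.

**Remark 2 (Other response types).** Suppose the $X_j\in[0,1]$ are conditionally independent with conditional means $m_j(Z)$, and their conditional laws are otherwise unknown. Replace $X_j$ by $1\{U_j\le X_j\}$, with independent uniform variables $U_j$. This gives model (1) and cannot increase Hellinger distances. All our upper bounds thus extend to nonlinear factor models with arbitrary bounded noise.

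**Remark 3 (Smoothness is needed).** If Assumption 1(i) is replaced by a bound on the derivatives up to a fixed order $s$, the ambiguity is at least $c_sp^{-s}$. See Appendix B.3.

### 3.2 Joint Estimation

We observe $n\ge3$ independent copies $X^{(1)},\dots,X^{(n)}$ of $X$. Let $\mathcal M'\subseteq\mathcal M_p$ be any working class containing the true model. It may be all of $\mathcal M_p$, a family of networks, or a parametric family with an unrestricted prior. Put

$$
\ell_S(\vartheta)=\sum_{i=1}^n\log P_{\vartheta,S}(X^{(i)}_S),\qquad
\Gamma_k(\vartheta)=\max_{|S|=k}\Big\{\sup_{\vartheta'\in\mathcal M'}\ell_S(\vartheta')-\ell_S(\vartheta)\Big\}.
$$

Let $\hat\vartheta_k\in\mathcal M'$ be any estimator with $\Gamma_k(\hat\vartheta_k)\le\inf_{\mathcal M'}\Gamma_k+1$. For $k=p$, this is any joint maximum likelihood estimator of $(m,G)$, up to one unit of log-likelihood. For $k<p$, it nearly maximizes all $k$-variate likelihoods simultaneously.

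**Theorem 3 (Estimation).** Let the true model be $\vartheta=(m,G)\in\mathcal M'$, with $p\ge2$. Each of the following holds with probability at least $1-2/n$.

(a) For arbitrary $G$,

$$
D(\vartheta,\hat\vartheta_p)\le C(p\log n)^Cn^{-1/20}+Ce^{-cp}.
$$

(b) If $G$ is regular and $C\log n\le k\le p$, then

$$
D(\vartheta,\hat\vartheta_k)\le Ck^C\sqrt{\frac{\log p}{n}}\,\exp\Big\{\frac{C\log^2n}{k}\Big\}.
$$

**Theorem 4 (Lower bound).** Suppose the class is rich and $p\ge p_0$. For every estimator $\hat\vartheta$ with values in $\mathcal M_p$, there is $\vartheta\in\mathcal M_p$ with regular $G$ under which, with probability at least $1/4$,

$$
D(\vartheta,\hat\vartheta)\ge c\max\Big[3^{-p},\ \min\big\{n^{-1/4},\ n^{-1/2}e^{c\log^2n/p}\big\}\Big].
$$

Take $k=\min\{p,\lceil\log^2n\rceil\}$, and let $n,p\to\infty$ with $p\le n^{O(1)}$. Theorems 3 and 4 show that the minimax rate in probability over regular models is

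$$
\begin{cases}
\exp\{-\Theta(p)\}, & p\le C\log n,\\[4pt]
n^{-1/2}\exp\{\Theta(\log^2n/p)+O(\log\log n)\}, & p\ge C\log n.
\end{cases}
$$

Hence the rate is $n^{-1/2+o(1)}$ if and only if $p/\log n\to\infty$. Ordinary joint maximum likelihood attains this rate whenever, in addition, $p=n^{o(1)}$. Once $p\ge\log^2n$, the rate is parametric up to a power of $\log n$. In these regimes an individual's latent vector may be estimable only to logarithmic accuracy.

### 3.3 Implications

We first return to the model of Cui and Xu (2026a).

**Corollary 1 (Linear predictors).** Let $f:\mathbb R\to(0,1)$ have $f'>0$ and a bounded holomorphic extension to a strip around the real axis. Consider decoders $m_j(z)=f(\beta_j+\alpha_j^\top z)$ with uniformly bounded parameters and $p^{-1}\sum_j\alpha_j\alpha_j^\top\succeq cI_d$. These satisfy Assumption 1. Suppose also that $\mathbb E_GZ=0$, $\operatorname{Cov}_G(Z)=I_d$, and $\epsilon$ is small enough. Then for any two such models in $\mathcal M_p$, there are a matrix $U$ and a vector $v$ with

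$$
\max_{j\in[p]}\big\{|\alpha_j-U^\top\tilde\alpha_j|+|\beta_j-\tilde\beta_j-\tilde\alpha_j^\top v|\big\}\le C\,D(\vartheta,\tilde\vartheta).
$$

Joint maximum likelihood therefore estimates all item parameters, up to an affine map, at the rates of Theorem 3. This includes the probit link, which the derivative condition of Cui and Xu (2026a) excludes. Their bound also fixes the affine map through the first two moments of $G$. Corollary 1 does not estimate those moments, so the two bounds concern different discrepancies.

We next consider the latent distribution. Let $W_1$ be the 1-Wasserstein distance.

**Corollary 2 (Latent distribution).** Let $\vartheta,\tilde\vartheta\in\mathcal M_p$, with $G$ and $\tilde G$ supported on $Q_R$, and let $p\ge p_0$. If $\max\{H_p,e^{-cp}\}\le h\le p^{-C}$, then

$$
\mathbb E_G\Delta(Z)\le Cp^Ch^{1/10},\qquad W_1(\Phi_\#G,\tilde G)\le C\{p\log(1/h)\}^{-1/2}.
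$$

In particular, equal laws imply $W_1(\Phi_\#G,\tilde G)\le C/p$. For $p_0\le p\le n^c$, joint maximum likelihood over priors supported on $Q_R$ has $W_1$ error at most $C\{p\min(p,\log n)\}^{-1/2}$, with probability at least $1-2/n$.

For comparison, Cui and Xu (2026a) obtain an ambiguity of order $p^{-1/2}$ for sub-Gaussian priors. The rate in Corollary 2 is the one that Vinayak et al. (2019) show to be optimal for binomial mixtures, where the decoder is known.

## 4 Conclusion

Binary responses determine an unknown analytic decoder, up to latent coordinates, with an error that is exponentially small in their number. Joint likelihood estimation turns this into a statistical guarantee. Slightly more than $\log n$ responses are necessary and sufficient for a nearly parametric rate.

Several questions remain. We do not know the sharp rate for decoders of finite smoothness. Our estimators are defined by global optimization, and we give no computational guarantee or limiting distribution for them. Finally, the constants depend on $d$ and $\epsilon$, and we have not tried to optimize them.

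## A Preliminaries

Write $\kappa=\kappa(R+1)$. By Cauchy's estimates there is $C_1\ge1$ such that, whenever $z$ and $z+v$ lie in $\{|\operatorname{Im}z|\le\rho/2\}$,

$$
|m_j(z+v)-m_j(z)|\le C_1|v|,\qquad |m_j(z+v)-m_j(z)-\nabla m_j(z)^\top v|\le C_1|v|^2 .
$$

Let $\mathbb P_\mu$ and $\mathbb E_\mu$ refer to independent Bernoulli responses with mean $\mu\in[0,1]^p$. Total variation is at most $H$, and the Cauchy–Schwarz inequality gives

$$
|\mathbb E_P\psi-\mathbb E_{P'}\psi|\le H(P,P')\big\{(\mathbb E_P\psi^2)^{1/2}+(\mathbb E_{P'}\psi^2)^{1/2}\big\}. \tag{A.1}
$$

We use the two-constants theorem for a half-disc (Ransford, 1995, Section 4.3), in the following form. Let $F$ be holomorphic on $\{|w|\le\varrho\}\subset\mathbb C$, with $|F|\le S$ on the real diameter and $|F|\le Se^A$ throughout, where $A\ge0$. The semicircle has harmonic measure $(4/\pi)\arctan(y/\varrho)$ at $iy$, so

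$$
|F(iy)|\le Se^{2Ay/\varrho},\qquad 0\le y<\varrho. \tag{A.2}
$$

The lemmas below apply to any decoder in $\mathcal M_p$ and are proved in Appendix C. Norms of $d\times d$ matrices are induced by $|\cdot|$, and $\nabla m_T$ is the Jacobian of $(m_j)_{j\in T}$.

**Lemma A.1.** There are $a_0>0$ and $C_0\ge1$ with the following property. For $x\in Q_{R+1}$ and $J\subseteq[p]$ with $|J|\le a_0p$, some $d$-element set $T\subseteq[p]\setminus J$ satisfies $\|\nabla m_T(x)^{-1}\|\le C_0/2$.

Call $T$ a *good tuple at $x$* if $\|\nabla m_T(x)^{-1}\|\le C_0$. A *group of size $b$* consists of $b$ disjoint good tuples. Its *score* is the affine map

$$
y(\mu)=\frac1b\sum_T\nabla m_T(x)^{-1}\{\mu_T-m_T(x)\}\in\mathbb C^d .
$$

The score is $C_0$-Lipschitz for the maximum norm on the indices of the group. Under $\mathbb P_\mu$, each coordinate of $y(X)$ is an average of $b$ independent variables bounded by $C_0$. With $\rho_0=\min\{\rho/2,(4dC_0C_1)^{-1}\}$,

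$$
|y(m(x+v))-v|\le C_0C_1|v|^2\le|v|/2\qquad(|v|\le\rho_0). \tag{A.3}
$$

A *system* is a sequence of groups with disjoint indices.

**Lemma A.2 (Expansion).** Take a system at $x$ with scores $y_1,\dots,y_N$, and let $0<\varrho\le\rho_0$. Let $F$ be holomorphic on $\{|v|<\varrho\}$, real at real points, and bounded by $\|F\|$. There is a polynomial with real coefficients,

$$
\Pi(\mu)=\sum_{t=0}^{N-1}\ \sum_{\ell_1,\dots,\ell_t\in[d]}c_{\ell_1\dots\ell_t}\,y_{1,\ell_1}(\mu)\cdots y_{t,\ell_t}(\mu),
$$

such that $\sum_{\ell_1,\dots,\ell_t}|c_{\ell_1\dots\ell_t}|\le\|F\|(4d/\varrho)^t$ for each $t$, and

$$
|\Pi(m(x+v))-F(v)|\le\|F\|\,(8d|v|/\varrho)^N\qquad(|v|<\varrho).
$$

Moreover, $\mathbb E_\mu\Pi(X)=\Pi(\mu)$. If all groups have size $b$, then

$$
\{\mathbb E_\mu\Pi(X)^2\}^{1/2}\le\|F\|\sum_{t<N}\Big[\frac{4d}{\varrho}\Big\{\max_i|y_i(\mu)|+C_0b^{-1/2}\Big\}\Big]^t. \tag{A.4}
$$

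**Lemma A.3 (Bounded estimators).** Let $0<512d\delta\le\rho_0$, and take a system at $x$ with $q$ groups of size $\lceil C_0^2/\delta^2\rceil$. Let $F$ be holomorphic on $\{|v|<512d\delta\}$, real at real points, and bounded by $s2^{q/4}$. There is a statistic $\hat F$ of the responses in the system such that $|\hat F|\le s2^q$ and

$$
|\mathbb E_{m(x+v)}\hat F-F(v)|\le5s2^{-q/2}\qquad\text{for real }|v|\le8\delta .
$$

**Lemma A.4 (Screening).** Let $\eta\in(0,1)$, $2\le k\le p$, $\mu^0\in[0,1]^p$ and $|J|\le\eta^2p/4$. There is a randomized test $\phi\in\{0,1\}$, reading at most $k/2$ responses and none in $J$, such that:

(a) $\mathbb P_\mu(\phi=0)\le C_\eta e^{-c_\eta k}$ if $\|\mu-\mu^0\|_{\rm av}\le\eta^2/4$;

(b) $\mathbb P_\mu(\phi=1)\le C_\eta e^{-c_\eta k}$ if $\mu\in m(Q_k)\cup\tilde m(Q_k)$ and $\|\mu-\mu^0\|_{\rm av}\ge2\eta$.

The randomly chosen indices that the test reads do not depend on $\mu^0$.

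**Lemma A.5 (Coarse matching).** For $\eta\in(0,1)$, let

$$
\mathcal Z=\{z\in Q_R:\ \|m(z)-\tilde m(\tilde z)\|_{\rm av}\le\eta\text{ for some }\tilde z\in Q_R\}.
$$

Then $G(\mathcal Z^c)\le G(Q_R^c)+\tilde G(Q_R^c)+H_k+C'_\eta e^{-c'_\eta k}$.

**Lemma A.6 (Brackets).** For each $S$ with $|S|=k$, there is a family $\mathcal B_S$ of nonnegative functions on $\{0,1\}^S$ with $\log|\mathcal B_S|\le C(k+\log n)^{3d+1}$. Every $u\in\mathcal B_S$ has $\sum_xu(x)\le1+1/n$, and every $P_{\vartheta,S}$ with $\vartheta\in\mathcal M_p$ is bounded above by some $u\in\mathcal B_S$.

## B Proofs of Main Results

### B.1 Proof of Theorem 2

Since $D\le1$, we may assume that $k$ exceeds a large constant and that $h$ is below a small one. The constant $c$ in the condition $h\ge e^{-ck}$ is chosen last, and is smaller than all exponential rates below.

**Step 0. Constants.** Set

$$
B=\frac{4dC_0}{\rho_0},\qquad\gamma=\frac1{8M^2B^3},\qquad\rho_1=\frac{\gamma}{2C_1}.
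$$

Then $B\ge4$, $B\gamma\le1/4$ and $8d\rho_1/\rho_0\le1/2$. Fix $\eta\in(0,1)$ so small that

$$
\eta\le\frac{a_0}4,\quad \eta\le\frac{\rho_1}8,\quad \sqrt\eta\le\frac\gamma2,\quad C_0(\sqrt\eta+C_1\eta)\le\frac{\rho_1}2,\quad (3+C_1)\eta\le\frac{\kappa\rho_1}4 .
$$

Put $a=\eta^2/20$, $b=\lceil\gamma^{-2}\rceil$ and $c_1=\min\{\nu,c_\eta\}$, with $c_\eta$ from Lemma A.4. Let $N=\lfloor c_2k\rfloor$, where $c_2>0$ is so small that $Nbd\le ak$ and $B^{2N}\le e^{c_1k/2}$.

For this $\eta$, Lemma A.5 gives $G(\mathcal Z^c)\le\epsilon/2$. Steps 1–3 concern a fixed $z_0\in\mathcal Z$, together with $\tilde z_0\in Q_R$ such that $\|m(z_0)-\tilde m(\tilde z_0)\|_{\rm av}\le\eta$.

**Step 1. Equations satisfied by $\tilde m$.** At most $\eta p$ indices have $|m_i(z_0)-\tilde m_i(\tilde z_0)|>\sqrt\eta$. Avoiding these, use Lemma A.1 repeatedly to choose two systems for $\tilde m$ at $\tilde z_0$. Each has $N$ groups of size $b$, and their index sets $I_1,I_2$ are disjoint.

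Let $\Pi_j$ be the polynomial of Lemma A.2 for $F=\tilde m_j(\tilde z_0+\cdot)$ and $\varrho=\rho_0$. We use the first system if $j\notin I_1$ and the second if $j\in I_1$. Thus $\Pi_j$ does not involve coordinate $j$, and

$$
|\tilde m_j(\tilde z)-\Pi_j(\tilde m(\tilde z))|\le M2^{-N}\qquad(|\tilde z-\tilde z_0|\le\rho_1). \tag{B.1}
$$

Let $\mathcal U=\{\mu\in\mathbb C^p:\|\mu-\tilde m(\tilde z_0)\|_{I_1\cup I_2}\le\gamma\}$. This set contains $\tilde m(\tilde z)$ for $|\tilde z-\tilde z_0|\le\rho_1$. It also contains $m(z)$ for complex $|z-z_0|\le\rho_1$.

On $\mathcal U$, all scores are bounded by $C_0\gamma$. The part of $\Pi_j$ of order $t$ is therefore bounded by $M(B\gamma)^t$, and each of its $t$ factors contributes at most $MB(B\gamma)^{t-1}$ to its Lipschitz constant. Let $I$ be the index set of the system used for $j$, and let $y_1$ be its first score. Summing over $t$ gives, for $\mu,\mu'\in\mathcal U$,

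$$
|\Pi_j(\mu)|\le2M,\qquad|\Pi_j(\mu)-\Pi_j(\mu')|\le2MB\|\mu-\mu'\|_I, \tag{B.2}
$$

$$
|\Pi_j(\mu)-\Pi_j(\mu')|\le2MB^2\gamma\|\mu-\mu'\|_I\qquad\text{if }y_1(\mu)=y_1(\mu'). \tag{B.3}
$$

The last bound holds because every nonconstant term contains a coordinate of $y_1$. By (A.4) and the coefficient bounds,

$$
\mathbb E_\mu\Pi_j(X)^2\le4M^2\quad(\mu\in\mathcal U\cap[0,1]^p),\qquad|\Pi_j(X)|\le MB^N. \tag{B.4}
$$

Define the residual $r_j(z)=m_j(z)-\Pi_j(m(z))$. It is holomorphic and bounded by $3M$ on $\{|z-z_0|\le\rho_1\}$.

**Step 2. Small residuals imply a small distance.** We claim that

$$
\Delta(z)\le C\Big\{\max_j|r_j(z)|+2^{-N}\Big\}\qquad\text{for real }|z-z_0|\le\eta. \tag{B.5}
$$

Let $\mu=m(z)$, and let $y_1$ be the first score of the first system. Then $|y_1(\mu)|\le C_0(\sqrt\eta+C_1\eta)\le\rho_1/2$. By (A.3), the continuous map

$$
v\mapsto y_1(\mu)+v-y_1(\tilde m(\tilde z_0+v))
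$$

sends $Q_{\rho_1}$ into itself. Brouwer's theorem gives a fixed point $v$. Thus $\tilde\mu=\tilde m(\tilde z_0+v)$ satisfies $y_1(\tilde\mu)=y_1(\mu)$, and $\tilde z_0+v\in Q_{R+1}$.

Put $\bar r=\max_j|r_j(z)|+M2^{-N}$. By (B.1),

$$
|\mu_j-\tilde\mu_j|\le\bar r+|\Pi_j(\mu)-\Pi_j(\tilde\mu)| .
$$

Let $e_1=\|\mu-\tilde\mu\|_{I_1}$ and $e_2=\|\mu-\tilde\mu\|_{[p]\setminus I_1}$. Use (B.3) for $j\notin I_1$ and (B.2) for $j\in I_1$ to obtain

$$
e_2\le\bar r+2MB^2\gamma\,e_1,\qquad e_1\le\bar r+2MB\,e_2 .
$$

Since $4M^2B^3\gamma=1/2$, both $e_1$ and $e_2$ are at most $C\bar r$. This proves (B.5).

**Step 3. Testing a residual against its own estimator.** Fix $j$ and write $r=r_j$. We show that there are constants $C_2,c_3,c_4$ with the following property. Let $x$ be real with $|x-z_0|\le\eta$, let $1\le q\le c_4k$ be an integer, and put $\delta=C_2\sqrt{q/k}$. Suppose that, for some $s>0$ and $0\le K\le c_3\sqrt{qk}$,

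$$
|r(x+\zeta)|\le se^{K|\zeta|}\qquad\text{for complex }|\zeta|\le\rho_1/4. \tag{B.6}
$$

Then

$$
\int_{|z-x|\le\delta}r^2\,dG\le C\big(s^22^{-q/4}+s2^qh\big). \tag{B.7}
$$

*The statistic.* By Lemma A.1, choose a group of size $\lfloor ak/d\rfloor$ for $m$ at $x$, avoiding $I_1\cup I_2\cup\{j\}$. Let $y_0$ be its score, and put $\chi=1\{|y_0(X)|\le2\delta\}$. By (A.3) and Hoeffding's inequality, there is $c_5>0$, independent of $\delta$, such that

$$
\begin{aligned}
\mathbb P_{m(x+v)}(\chi=0)&\le2de^{-c_5k\delta^2}&&(|v|\le\delta\le\rho_0),\\
\mathbb P_{m(x+v)}(\chi=1)&\le2e^{-c_5k|v|^2}&&(8\delta\le|v|\le\rho_0).
\end{aligned} \tag{B.8}
$$

We now fix the three constants, in this order.

- Take $C_2\ge1$ so large that $2de^{-c_5C_2^2}\le1/2$, $e^{-32c_5C_2^2}\le1/4$ and $2dC_0^2/C_2^2\le a$.
- Take $c_3$ so small that $e^{512dK\delta}\le2^{q/4}$ and $K\le4c_5k\delta$.
- Take $c_4$ so small that $512d\delta\le\rho_1/4$ and $C_1\delta\le\eta^2/4$.

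Apply Lemma A.3 to $F=r(x+\cdot)$, with a further system for $m$ at $x$ that avoids all indices used so far. It needs at most $ak$ responses and gives a statistic $\hat r$ with $|\hat r|\le\Theta:=s2^q$.

Let $J$ consist of $j$, $I_1$, $I_2$ and the indices used by $\chi$ and $\hat r$. Then $|J|\le5ak\le\eta^2p/4$. Let $\phi$ be the test of Lemma A.4 for this $J$ and $\mu^0=m(x)$. Define

$$
\psi=\phi\cdot\chi\cdot\hat r\cdot\{X_j-\Pi_j(X)\}.
$$

The four factors use disjoint responses. They are therefore conditionally independent given the latent vector, under either model. Given the randomization of $\phi$, the statistic $\psi$ depends on at most $k$ responses.

*Distant latent values.* Let

$$
\mathcal N=\{z:|z-x|\le\rho_1/4\},\qquad\tilde{\mathcal N}=\{\tilde z:|\tilde z-\tilde z_0|\le\rho_1\}.
$$

By Assumption 1(ii), $\|m(z)-m(x)\|_{\rm av}\ge\kappa\rho_1/4\ge2\eta$ outside $\mathcal N$. Similarly, $\|\tilde m(\tilde z)-m(x)\|_{\rm av}\ge\kappa\rho_1-\eta-C_1\eta\ge2\eta$ outside $\tilde{\mathcal N}$.

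Lemma A.4(b) and Assumption 2 show that, under either model, the probability that $\phi=1$ while the latent vector lies outside its neighbourhood is at most $Ce^{-c_1k}$. Also $|\psi|\le2M\Theta B^N$. Distant latent values thus contribute at most $C\Theta e^{-c_1k/2}$ to $\mathbb E|\psi|$, and at most $C\Theta^2$ to $\mathbb E\psi^2$.

On the two neighbourhoods, (B.4) applies. Hence $\mathbb E\psi^2\le C\Theta^2$ under both models. Apply (A.1) given the randomization and then average, using Jensen's inequality. This gives

$$
|\mathbb E_\vartheta\psi-\mathbb E_{\tilde\vartheta}\psi|\le C\Theta H_k\le C\Theta h. \tag{B.9}
$$

*The mean under $\tilde\vartheta$.* On $\tilde{\mathcal N}$, (B.1) bounds the conditional mean of the last factor of $\psi$ by $M2^{-N}$. Therefore

$$
|\mathbb E_{\tilde\vartheta}\psi|\le C\Theta(2^{-N}+e^{-c_1k/2})\le C\Theta h. \tag{B.10}
$$

*The mean under $\vartheta$.* For $z=x+v\in\mathcal N$,

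$$
\mathbb E_{m(z)}\psi=\pi(z)\,w(z)\,r(z),\qquad\pi(z)=\mathbb P_{m(z)}(\phi\chi=1),\quad w(z)=\mathbb E_{m(z)}\hat r .
$$

For $|v|\le8\delta$, we have $|w-r|\le5s2^{-q/2}$ and $|r|\le s2^{q/4}$. Hence $\pi wr\ge\pi r^2-5s^22^{-q/4}$. For $|v|\le\delta$, Lemma A.4(a) and (B.8) give $\pi\ge1/4$. For $8\delta<|v|\le\rho_1/4$, (B.6) and (B.8) give

$$
|\pi wr|\le2s^22^q\,e^{K|v|-c_5k|v|^2}\le2s^22^q\,e^{-c_5k|v|^2/2}\le2s^22^{-q}.
$$

Adding the contribution of distant latent values,

$$
\mathbb E_\vartheta\psi\ge\frac14\int_{|z-x|\le\delta}r^2\,dG-7s^22^{-q/4}-C\Theta h .
$$

Together with (B.9) and (B.10), this proves (B.7).

**Step 4. Proof of part (a).** Take $k=p$, $x=z_0$, $s=3M$, $K=0$ and $q=\lceil\frac45\log_2(1/h)\rceil$. Since $h\ge e^{-cp}$ with $c$ small, $q\le c_4p$. The right side of (B.7) is at most $Ch^{1/5}$. Sum over $j$ and use (B.5), noting that $\delta\le\eta$:

$$
\int_{|z-z_0|\le\delta}\Delta^2\,dG\le Cph^{1/5}.
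$$

The set $\mathcal Z$ is covered by $C\delta^{-d}\le Cp^{d/2}$ such cubes with centres in $\mathcal Z$. Therefore

$$
\int_{\mathcal Z}\Delta^2\,dG\le Cp^{1+d/2}h^{1/5}. \tag{B.11}
$$

Markov's inequality and $G(\mathcal Z^c)\le\epsilon/2$ prove (a).

**Step 5. Proof of part (b).** The points $z_0\in\mathcal Z$ that have the property in Definition 2 carry probability at least $1-\epsilon$. By (B.5), it suffices to bound $|r(z_0)|$ at each such point, for each $r=r_j$. We may assume $|r(z_0)|\ge h$.

We first find a nearby point at which (B.6) holds with $s=|r(x)|$. Put $\Lambda=\log(1/h)$ and $\eta_1=\min\{\eta,\tau/2\}$. Choose $\lambda=C\Lambda$ so that $3Me^{-\lambda\eta_1^2}<h$, and define

$$
\Psi(\zeta)=r(z_0+\zeta)\exp\Big(-\lambda\sum_{\ell=1}^d\zeta_\ell^2\Big),\qquad|\zeta|\le\rho_1 .
$$

Let $\xi$ maximize $|\Psi|$ over the real cube $Q_{\rho_1}$, and put $S=|\Psi(\xi)|$. Then $S\ge|r(z_0)|\ge h$, which forces $|\xi|\le\eta_1$. On the complex polydisc, $|\Psi|\le3Me^{d\lambda\rho_1^2}\le Se^{C\Lambda}$.

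Let $\zeta=u+iv$ with $u,v$ real, $v\ne0$ and $|\zeta|\le\rho_1/4$. Apply (A.2) to $w\mapsto\Psi(\xi+u+wv/|v|)$ on $|w|\le\rho_1/2$, at $w=i|v|$. It gives $|\Psi(\xi+\zeta)|\le Se^{C\Lambda|\zeta|}$, which also holds for $v=0$. Removing the Gaussian factor yields (B.6) with

$$
x=z_0+\xi,\qquad s=|r(x)|\ge|r(z_0)|,\qquad K=C\Lambda .
$$

Since $\Lambda\le ck$ with $c$ small, $K\le k$. Thus $|r(x+\zeta)|\le es$ for $|\zeta|\le1/k$. By Schwarz's lemma, $|r(x+\zeta)|\ge s/2$ for $|\zeta|\le1/(8k)$. This cube lies within $z_0+Q_\tau$ and within distance $\delta$ of $x$. The left side of (B.7) is therefore at least $cs^2k^{-d}$.

Choose $q=\lceil K^2/(c_3^2k)+C'\log k\rceil$. Then $K\le c_3\sqrt{qk}$, and $q\le c_4k$ because $c$ is small and $k$ is large. For $C'$ large, the first term on the right of (B.7) is absorbed by the left side. We obtain

$$
|r(z_0)|\le s\le Ck^d2^qh\le Ck^Ch\exp(C\Lambda^2/k).
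$$

This proves (b). ∎

### B.2 Proof of Theorem 3

Write $P_S$ for the true marginal law, and put $E=C\{(k+\log n)^{3d+1}+k\log p\}$. For $u\in\mathcal B_S$, let $\mathcal L(u)=\sum_i\log(u/P_S)(X_S^{(i)})$. We have

$$
\sum_xu\le1+\frac1n,\qquad\sum_x\sqrt{uP_S}\le1+\frac1{2n}-\frac12H^2(u,P_S).
$$

Hence $\mathbb Ee^{\mathcal L(u)}\le e$ and $\mathbb Ee^{\mathcal L(u)/2}\le\exp\{1-nH^2(u,P_S)/2\}$. By Markov's inequality, Lemma A.6 and a union bound, with probability at least $1-2/n$,

$$
\mathcal L(u)\le E,\qquad\mathcal L(u)\le2E-nH^2(u,P_S)\qquad\text{for all }|S|=k,\ u\in\mathcal B_S .
$$

The first inequality gives $\Gamma_k(\vartheta)\le E$. Therefore $\ell_S(\hat\vartheta_k)\ge\ell_S(\vartheta)-E-1$ for every $S$.

Choose $u\in\mathcal B_S$ with $u\ge P_{\hat\vartheta_k,S}$. Then $\mathcal L(u)\ge-E-1$, so the second inequality gives $nH^2(u,P_S)\le3E+1$. Also $H^2(u,P_{\hat\vartheta_k,S})\le\sum_x(u-P_{\hat\vartheta_k,S})\le1/n$. Thus, for the pair $(\vartheta,\hat\vartheta_k)$,

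$$
H_k\le C\sqrt{E/n}. \tag{B.12}
$$

Apply Theorem 2 with $h=\max\{C\sqrt{E/n},e^{-ck}\}$. The conclusions are trivial if this exceeds one. Part (a) follows with $k=p$. In part (b), $k\ge C\log n$ ensures that $e^{-ck}\le n^{-1/2}\le h\le Ck^C\sqrt{\log p/n}$. In particular $\log(1/h)\le\log n$, and the claim follows. ∎

### B.3 Proofs of Theorems 1 and 4

The upper bound in Theorem 1 is Theorem 2(a) with $H_p=0$ and $h=e^{-cp}$.

**The test models.** Let $\sigma$ be the logistic function. Let the coordinates of $Z$ be independent with density $\{2\pi\cosh(z/2)\}^{-1}$, so that $\sigma(Z_\ell)\sim\mathrm{Beta}(1/2,1/2)$. Divide the first $p-1$ responses as evenly as possible among the $d$ coordinates. Give a response assigned to coordinate $\ell$ the mean $\sigma(z_\ell)$.

Let $T_K$ be the Chebyshev polynomial of degree $K\ge1$. For the last response, set

$$
m_p^\pm(z)=\tfrac12\pm\xi\,T(z),\qquad T(z)=T_K(2\sigma(z_1)-1),\qquad0<\xi\le3^{-K}/4 .
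$$

Call these models $\vartheta^\pm$, and let $\vartheta^0$ be the model with $m_p\equiv1/2$.

On the strip $|\operatorname{Im}z|<\pi/2$, we have $|\sigma|\le1$ and $|2\sigma-1|\le1$. Also $|T_K|\le3^K$ on the unit disc. Thus Assumption 1(i) holds. For $p\ge4d$, Assumption 1(ii) holds with $\kappa(R)=\sigma'(R+1)/\sqrt{2d}$. Assumption 2 holds for $\nu<1/2$, and $G$ has a continuous density. These are the models meant in the definition of a rich class.

Since $T(Z)=\cos(K\theta)$ with $\theta$ uniform on $(0,\pi)$,

$$
\mathbb ET(Z)^2=\tfrac12,\qquad G(|T|\ge\tfrac12)=\tfrac23 .
$$

**Their distance in law.** Let $U=\sigma(Z_1)$. Let $Y$ be the sum of the $N\le p-1$ responses with mean $U$. The operator $\mathcal KF(u)=\mathbb E[\mathbb E\{F(U)\mid Y\}\mid U=u]$ is self-adjoint in $L^2$ of the law of $U$.

In terms of rising factorials, $\mathbb E(U^K\mid Y)=(Y+\frac12)_K/(N+1)_K$. So $\mathcal K$ maps $u^K$ to a polynomial of degree at most $K$, in which $u^K$ has coefficient

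$$
\lambda_K=\prod_{i=0}^{K-1}\frac{N-i}{N+1+i}.
$$

The orthogonal polynomial $T_K(2u-1)$ is therefore an eigenfunction with eigenvalue $\lambda_K$. We have $\lambda_K=0$ for $K>N$. For $K\le N$, the $i$th factor is at most $1-(2i+1)/(2p)$, so $\lambda_K\le e^{-K^2/(2p)}$.

The likelihood ratio of $\vartheta^\pm$ to $\vartheta^0$ is $1\pm2\xi(2X_p-1)\mathbb E\{T(Z)\mid Y\}$. Hence

$$
\chi^2(P_{\vartheta^\pm},P_{\vartheta^0})=2\xi^2\lambda_K,\qquad H^2(P_{\vartheta^+},P_{\vartheta^-})\le8\xi^2\lambda_K. \tag{B.13}
$$

**Lower bound in Theorem 1.** Take $K=p$ and $\xi=3^{-p}/4$. Then $P_{\vartheta^+}=P_{\vartheta^0}$. The last coordinate alone gives $\Delta(z)\ge\xi|T(z)|$, so $D(\vartheta^+,\vartheta^0)\ge\xi/2$.

For Remark 3, note that $\theta(z)=\arccos\tanh(z/2)$ has bounded derivatives of every order. The derivatives of $T$ up to order $s$ are thus $O(K^s)$. The same construction applies with $K=p$ and $\xi=c_sp^{-s}$.

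**Proof of Theorem 4.** Let $(\hat m,\hat G)\in\mathcal M_p$, and let $t$ be the larger of its two discrepancies $D(\vartheta^\pm,(\hat m,\hat G))$. Since $2\epsilon<2/3$, there are $z$ with $|T(z)|\ge1/2$, and $z^\pm\in Q_{R+1}$, such that $\|m^\pm(z)-\hat m(z^\pm)\|_\infty\le t$. Put $\xi'=\xi|T(z)|$. Assumption 1 gives

$$
2\xi'-2t\le\|\hat m(z^+)-\hat m(z^-)\|_\infty\le\frac{C_1}\kappa\|\hat m(z^+)-\hat m(z^-)\|_{\rm av}\le\frac{C_1}\kappa\Big(2t+\frac{2\xi'}{\sqrt p}\Big).
$$

For $p\ge p_0$, this implies $t\ge c\xi$. So the two events $\{D(\vartheta^\pm,\hat\vartheta)<c\xi\}$ are disjoint.

By (B.13), the two $n$-sample laws have total variation distance at most $\xi\sqrt{8n\lambda_K}$. If this is at most $1/2$, one of the two models has $D\ge c\xi$ with probability at least $1/4$. Two admissible choices are $K=p$ with $\xi=3^{-p}/4$, and

$$
K=\lceil\tfrac14\log_3n\rceil,\qquad\xi=\tfrac1{12}\min\{n^{-1/4},\ n^{-1/2}e^{K^2/(4p)}\}.
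$$

Taking the better choice proves the theorem. ∎

### B.4 Proof of Corollary 1

Assumption 1(i) is immediate. For (ii), let $z\in Q_R$ and $u=(z'-z)/|z'-z|$. Since $f$ is increasing and $f'$ is bounded below on compact sets,

$$
|m_j(z')-m_j(z)|\ge c_R\min\{1,|z'-z|\}\,|\alpha_j^\top u| .
$$

Averaging the squares gives (ii).

The set $\mathcal G=\{z\in Q_R:\Delta(z)\le D\}$ has probability at least $1-2\epsilon$. On it,

$$
|\beta_j+\alpha_j^\top z-\tilde\beta_j-\tilde\alpha_j^\top\Phi(z)|\le CD\qquad\text{for all }j. \tag{B.14}
$$

Let $V=(1,Z^\top)^\top$ and $\Sigma=\mathbb E(VV^\top1_{\mathcal G})$. By the Cauchy–Schwarz inequality and Assumption 2, $\Sigma\succeq I_{d+1}/2$ for small $\epsilon$. Let $v+Uz$ be the least squares affine fit of $\Phi$ on $\mathcal G$ under $G$. Multiply the difference in (B.14) by $\Sigma^{-1}V1_{\mathcal G}$ and take expectations. The result is $(\beta_j-\tilde\beta_j-\tilde\alpha_j^\top v,\ \alpha_j-U^\top\tilde\alpha_j)$, and its norm is at most $CD$. ∎

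### B.5 Proof of Corollary 2

**Reduction to one decoder.** Lemma A.5 now gives $G(\mathcal Z^c)\le Ch$. Together with (B.11), this proves the bound on $\mathbb E_G\Delta$.

Put $G'=\Phi_\#G$. The total variation distance between $P_{(m,G)}$ and $P_{(\tilde m,G')}$ is at most $p\,\mathbb E_G\Delta$. Since $h\le p^{-C}$,

$$
\mathrm{TV}\big(P_{(\tilde m,G')},P_{(\tilde m,\tilde G)}\big)\le Ch^{1/20}. \tag{B.15}
$$

Both models in (B.15) have decoder $\tilde m$ and priors supported on $Q_{R+1}$.

**A pilot estimator.** Cover $Q_{R+1}$ by boundedly many cubes, so small that a tuple supplied by Lemma A.1 at the centre of a cube is good throughout that cube. Reserve $\lfloor a'p\rfloor$ disjoint such tuples for each cube. For $a'$ small, the unreserved responses still satisfy

$$
p^{-1}\sum_{j\text{ unreserved}}\{\tilde m_j(z)-\tilde m_j(z')\}^2\ge c|z-z'|^2\qquad(z,z'\in Q_{R+1}).
$$

Let $\hat z$ be the least squares estimator from the unreserved responses, over a grid of mesh $1/p$ in $Q_{R+1}$. Put

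$$
q=\lfloor\log_2(1/h)/30\rfloor,\qquad\delta=C_3\sqrt{q/p}.
$$

The conditions on $h$ allow us to assume $q\ge\log p$ and $512d\delta\le\rho_0$.

Suppose the latent vector is $z$. Compare a grid point $x$ having $|x-z|>\delta$ with the grid point nearest to $z$. The difference of their squared losses has mean at least $cp|x-z|^2$. It is a sum of independent terms with ranges $O(|x-z|)$. Hoeffding's inequality and a union bound give, for $C_3$ large,

$$
\mathbb P_{\tilde m(z)}(|\hat z-z|>\delta)\le Cp^de^{-cp\delta^2}\le C4^{-q}.
$$

**Estimating a Lipschitz functional.** Let $\varphi$ be 1-Lipschitz. After subtracting a constant and truncating outside $Q_{R+1}$, we may assume $|\varphi|\le C$. Let $\omega$ be a real Schwartz function with integral one and compactly supported Fourier transform. Put $\varphi_K=\varphi*K^d\omega(K\cdot)$. Then $\sup|\varphi-\varphi_K|\le C/K$. By the Paley–Wiener theorem, $\varphi_K$ is entire, with $|\varphi_K(x+\zeta)|\le Ce^{CK|\zeta|}$ for real $x$.

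Take $K=c\sqrt{qp}$ with $c$ small. Lemma A.3 then applies to $\varphi_K(\hat z+\cdot)$ with $s=C$, using the tuples reserved for a cube containing $\hat z$. There are enough of them if $C_3$ is large. They are conditionally independent of $\hat z$, so the resulting statistic $\hat\varphi$ satisfies

$$
|\hat\varphi|\le C2^q,\qquad\sup_{z\in Q_{R+1}}|\mathbb E_{\tilde m(z)}\hat\varphi-\varphi_K(z)|\le C2^{-q/2}.
$$

By (B.15),

$$
\Big|\int\varphi\,d(G'-\tilde G)\Big|\le C\big(K^{-1}+2^{-q/2}+2^qh^{1/20}\big)\le C(K^{-1}+h^{1/60})\le C/K .
$$

Kantorovich duality gives the bound on $W_1$. The statement about maximum likelihood follows from (B.12) with $k=p$. ∎

## C Proofs of Technical Lemmas

### C.1 Proof of Lemma A.1

Letting $z'\to x$ in Assumption 1(ii) gives $p^{-1}\sum_j\nabla m_j(x)\nabla m_j(x)^\top\succeq(\kappa^2/d)I_d$. The gradients are bounded. For $a_0$ small, deleting $a_0p$ terms therefore leaves at least $(\kappa^2/2d)I_d$. By the Cauchy–Binet formula, one of the at most $p^d$ remaining minors has squared determinant at least $(\kappa^2/2d)^d$. Cramer's rule bounds its inverse. ∎

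### C.2 Proof of Lemma A.2

Let $\|\cdot\|$ be the supremum norm on $\{|v|<\varrho\}$. For bounded holomorphic $F$, define

$$
F_{[\ell]}(v)=\frac{F(v_1,\dots,v_\ell,0,\dots,0)-F(v_1,\dots,v_{\ell-1},0,\dots,0)}{v_\ell}.
$$

Then $F(v)=F(0)+\sum_\ell v_\ell F_{[\ell]}(v)$, and Schwarz's lemma gives $\|F_{[\ell]}\|\le2\|F\|/\varrho$.

Let $g_i(v)=y_i(m(x+v))$. Apply this decomposition to each coordinate of $g_i(v)-v$. By (A.3), we obtain $g_i(v)=\{I_d+E_i(v)\}v$, where every entry of $E_i$ has norm at most $2C_0C_1\varrho\le1/(2d)$. By the Neumann series, the entries in each row of $(I_d+E_i)^{-1}$ have norms summing to at most 2.

Substituting $v=(I_d+E_i)^{-1}g_i(v)$ gives the division formula

$$
F=F(0)+\sum_{\ell=1}^dg_{i,\ell}\,F_\ell,\qquad\sum_{\ell=1}^d\|F_\ell\|\le\frac{4d}\varrho\|F\| .
$$

All these functions are holomorphic, and real at real points.

Divide $F$ using $g_1$, then divide each quotient using $g_2$, and continue through $g_N$. Let $c_{\ell_1\dots\ell_t}=F_{\ell_1\dots\ell_t}(0)$. These coefficients satisfy the stated bound. The remainder is

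$$
\sum_{\ell_1,\dots,\ell_N}F_{\ell_1\dots\ell_N}\prod_{i=1}^Ng_{i,\ell_i}.
$$

Since $|g_i(v)|\le2|v|$, it is at most $\|F\|(8d|v|/\varrho)^N$.

Finally, the variables $y_i(X)$ are independent with means $y_i(\mu)$. Each of their coordinates has $L^2$ norm at most $|y_i(\mu)|+C_0b^{-1/2}$. This gives $\mathbb E_\mu\Pi(X)=\Pi(\mu)$ and (A.4). ∎

### C.3 Proof of Lemma A.3

Apply Lemma A.2 with $\varrho=512d\delta$ and $N=q$. For real $|v|\le8\delta$, the bias of $\Pi(X)$ is at most $s2^{q/4}8^{-q}$. By (A.3) and (A.4), its $L^2$ norm is at most

$$
s2^{q/4}\sum_{t\ge0}(68/512)^t\le2s2^{q/4}.
$$

Let $\hat F$ be $\Pi(X)$ clipped to $[-s2^q,s2^q]$. Clipping changes the mean by at most $\mathbb E\Pi(X)^2/(s2^q)\le4s2^{-q/2}$. ∎

### C.4 Proof of Lemma A.4

Put $t=\eta^2$. Let $\mathcal V\subset[0,1]^p$ be a $t/4$-net of $m(Q_k)\cup\tilde m(Q_k)$ in $\|\cdot\|_\infty$. Since the decoders are Lipschitz, we can take $|\mathcal V|\le C_\eta k^d$. Draw $k'=\lfloor k/2\rfloor$ indices $j_1,\dots,j_{k'}$ independently and uniformly from $[p]$. For $u\in\mathcal V$, set

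$$
W_u=\frac1{k'}\sum_{i=1}^{k'}1\{j_i\notin J\}(u_{j_i}-\mu^0_{j_i})(X_{j_i}-\mu^0_{j_i}),\qquad\phi=1\Big\{\max_{u\in\mathcal V}W_u\le t\Big\}.
$$

Let $w_u=p^{-1}\sum_{j\notin J}(u_j-\mu_j^0)(\mu_j-\mu_j^0)$. Apply Hoeffding's inequality first to the indices given $X$, and then to $X$. This gives $\mathbb P_\mu(|W_u-w_u|>t/2)\le4e^{-ct^2k}$.

In case (a), every $w_u$ is at most $t/4$, and a union bound applies. In case (b), choose $u$ within $t/4$ of $\mu$. Then $w_u\ge4t-t/4-t/4$, so $W_u>t$ except with the stated probability. ∎

### C.5 Proof of Lemma A.5

By enlarging the constant we may assume $k\ge\max\{R,2\}$. Let $\mathcal A=Q_R\setminus\mathcal Z$. Choose boundedly many points $z_i\in\mathcal A$ such that every $z\in\mathcal A$ has $\|m(z)-m(z_i)\|_{\rm av}\le\eta^2/16$ for some $i$.

Let $\phi$ be the maximum of the tests of Lemma A.4 with parameter $\eta/2$, centres $m(z_i)$ and $J=\varnothing$, all using the same random indices. By part (a),

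$$
\mathbb P_\vartheta(\phi=1)\ge G(\mathcal A)-C'_\eta e^{-c'_\eta k}.
$$

Every point of $\tilde m(Q_R)$ is at distance more than $\eta$ from every centre. By part (b),

$$
\mathbb P_{\tilde\vartheta}(\phi=1)\le\tilde G(Q_R^c)+C'_\eta e^{-c'_\eta k}.
$$

The two probabilities differ by at most $H_k$. ∎

### C.6 Proof of Lemma A.6

Put $\Lambda=k+\log n$ and $\varepsilon=2^{-k-1}/n$. By Assumption 2, the mass of $G$ outside $Q_{C\Lambda}$ is at most $\varepsilon/3$. Partition this region into $O(\Lambda^d)$ cubes of half-side at most $\rho/4$, and rescale each to have coordinates $w\in[-1,1]^d$.

On each cube, the Taylor coefficient of $w^\alpha$ in $m_j$ is at most $M4^{-(\alpha_1+\dots+\alpha_d)}$. Truncate each series at degree $C\Lambda$ in each variable, and round its coefficients to accuracy $e^{-C\Lambda}$. Each product $\prod_{j\in S}m_j^{x_j}(1-m_j)^{1-x_j}$ is then within $\varepsilon/3$ of a polynomial. This polynomial has degree at most $Ck\Lambda$ in each variable, and the sum of the absolute values of its coefficients is at most $C^k$.

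On each cube, round the moments $\int w^\alpha dG$ up to that degree to accuracy $e^{-C\Lambda}$. This changes the total integral by at most $\varepsilon/3$.

We have approximated $P_{\vartheta,S}$ uniformly within $\varepsilon$ by a function $P'$ determined by

$$
C\Lambda^d\{k\Lambda^d+(k\Lambda)^d\}\le C\Lambda^{3d}
$$

numbers, each taking at most $e^{C\Lambda}$ values. The functions $u=P'+\varepsilon$ that arise in this way satisfy $u\ge P_{\vartheta,S}$ and $\sum_xu(x)\le1+2^{k+1}\varepsilon=1+1/n$. They form the required family. ∎
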